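\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\G}{\mathrm G_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A CR-twistor correspondence for $\G$ and $\Spin(7)$]{A CR-twistor correspondence for $\G$- and $\Spin(7)$-manifolds and the complex structures on knot spaces}
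\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CR-twistor space of LeBrun and Rossi is integrable over every conformal manifold, and it makes the space of knots of codimension two formally K\"ahler. Fiorenza and L\^e showed that its known analogues for $\G$- and $\Spin(7)$-structures are integrable only over flat manifolds. We construct a CR-twistor space which is integrable over every torsion-free $\G$- or $\Spin(7)$-manifold, and we prove a converse. Over a Riemannian $8$-manifold, the integrable spaces of this type are in bijection with the locally conformally parallel $\Spin(7)$-structures. Over a $7$-manifold they correspond to the locally conformally nearly parallel $\G$-structures. The construction has horizontal rank one, and we prove that no invariant CR-structure of larger horizontal rank is integrable over a non-flat torsion-free manifold. Finally we classify the formally integrable complex structures of first order on knot spaces of any dimension. They occur only in codimension two, where they correspond to elliptic \emph{complex} conformal structures.
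\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and prior works}
Besides Hermitian structures and volume forms, there are just two kinds of vector cross products (VCPs): the $2$-fold one in dimension $7$ and the $3$-fold one in dimension $8$ \cite{BG}. They define $\G$- and $\Spin(7)$-structures.

For volume forms there is a satisfactory twistor theory. LeBrun \cite{LeBrun84} and Rossi \cite{Rossi} put an integrable CR-structure on the bundle of oriented tangent $2$-planes of any conformal manifold. Closely related is the formal integrability of the complex structure on the space of submanifolds of codimension two, due to Brylinski \cite{Brylinski} and LeBrun \cite{LeBrun93} and refined by Lempert \cite{Lempert}.

In search of an octonionic twistor space, Verbitsky \cite{V1,V2} proposed analogues of both results for $\G$-manifolds. Fiorenza and L\^e \cite{FL} extended his almost CR-structure to all VCPs and determined when it is integrable. In the two exceptional cases the VCP must be parallel and the curvature must be constant, so the metric is flat. Every metric of holonomy $\G$ or $\Spin(7)$ is therefore left out. This raises three questions.

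\begin{itemize}
\item Is there a CR-twistor space which is integrable over curved $\G$- and $\Spin(7)$-manifolds, and which detects them?
\item Can it have a large horizontal part, as the twistor spaces of self-dual and quaternionic geometry do?
\item Which knot spaces carry formally integrable complex structures?
\end{itemize}

\subsection{Our main results}

\begin{notation}\label{not:Q}
Let $(M,g)$ be a connected Riemannian manifold of dimension $m\in\{7,8\}$. Put $\V=TM$ if $m=8$ and $\V=\R e_0\oplus TM$ if $m=7$. The Levi-Civita connection $\nabla$ acts on $\V$, with $\nabla e_0=0$ if $m=7$.

$\bullet$ Let $\pi\colon Q\to M$ be the bundle of oriented $2$-planes $E\subset TM$, and let $\bar E$ be $E$ with the opposite orientation. If $(a,b)$ is an oriented orthonormal basis of $E$, put $\ell_E=\C(a+ib)$. This identifies each fiber $Q_x$ with the complex quadric of null lines in $T_xM_\C$.

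$\bullet$ Let $D^{0,1}\subset TQ_\C$ be spanned, at $E$, by the $(0,1)$-vectors tangent to the fiber and the horizontal lift of $\ell_E$. This is the CR-structure of LeBrun and Rossi.

$\bullet$ Let $\nu\to Q$ be the rank $6$ bundle whose fiber $\nu_E$ is the orthogonal complement of $E$ in $\V$. Projecting $\pi^*\nabla$ gives a connection $\nabla^\nu$ on it.
\end{notation}

\begin{definition}
A \emph{twistor field} is a smooth field $J$ of orthogonal complex structures on the fibers of $\nu$ with $J_{\bar E}=-J_E$. Its \emph{CR-twistor space} is the total space $Z$ of $\nu$, with the almost CR-structure $\D_J\subset TZ_\C$ spanned by the $\nabla^\nu$-horizontal lift of $D^{0,1}$ and by the $(-i)$-eigenspace $\nu^{0,1}$ of $J$ along the fibers of $\nu$.
\end{definition}

No $\G$- or $\Spin(7)$-structure is assumed in this definition. Note that $\D_J$ restricts to an almost complex structure on each fiber $Z_x$ of $Z\to M$.

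A \emph{Cayley form} on $\V$ is a smooth $4$-form which in suitable local orthonormal frames equals
\begin{equation}\label{eq:cayley}
\begin{split}
\Phi={}&e^0\wedge(e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356})\\
&+e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{split}
\end{equation}
For $m=8$ this is a $\Spin(7)$-structure with metric $g$. For $m=7$ we have $\Phi=e^0\wedge\varphi+*\varphi$, where $\varphi$ is a $\G$-structure with metric $g$. A Cayley form defines a twistor field $J_\Phi$ by
\[
\la J_\Phi z,w\ra=-\Phi(a,b,z,w),\qquad z,w\in\nu_E .
\]
We call $\varphi$ \emph{nearly parallel} if $d\varphi=\lambda*\varphi$ for a constant $\lambda$. We allow $\lambda=0$ provided $d*\varphi=0$; this is the torsion-free case.

\begin{definition}\label{def:inv}
Let $G$ be $\G$ or $\Spin(7)$, let $P\to M$ be a torsion-free $G$-structure, and let $F$ be a manifold with a $G$-action. Let $\D_0\subset TF_\C\oplus(F\times\C^m)$ be a $G$-invariant complex subbundle whose projection $U$ to $F\times \C^m$ has constant rank $d$. Through the Levi-Civita connection, $\D_0$ defines a complex distribution on $P\times_GF$. We call it an \emph{invariant distribution of horizontal rank $d$}.
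\end{definition}

The almost CR-structures of \cite{V1,FL} have $d=3$, while $\D_{J_\Phi}$ has $d=1$.

\begin{definition}\label{def:local}
Let now $M$ be a connected manifold of any dimension $m$. Let $S$ be a closed oriented manifold of dimension $k\geq1$ which embeds in $M$ with codimension $c=m-k\geq1$. The \emph{knot space} is $\K=\mathrm{Emb}(S,M)/\mathrm{Diff}^+(S)$. Its tangent space at $\Sigma$ is the space of sections of $N=TM|_\Sigma/T\Sigma$.

An almost complex structure $I$ on $\K$ is \emph{local} if, in coordinates $(s,u)\in\R^k\times\R^c$ in which oriented knots are graphs $u=u(s)$, it has the form
\[
(I_uX)(s)=\sum_{|\alpha|\leq l}I_\alpha(s,j^l_su)\,\partial^\alpha X(s)
\]
with smooth matrices $I_\alpha$. It is \emph{pointwise} if only $\alpha=0$ occurs. It is \emph{of first order} if it is pointwise and depends only on the point of $M$ and the oriented tangent plane of the knot. It is \emph{formally integrable} if its Nijenhuis tensor vanishes.
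\end{definition}

The almost complex structures that VCPs define on knot spaces \cite{LL} are of first order. An \emph{elliptic complex conformal structure} on $M$ is a smooth field of complex quadratic forms $q$ on $T^*M_\C$, given up to complex scale, with $q(\xi)\neq0$ for every real $\xi\neq0$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $J$ be a twistor field over a connected Riemannian manifold $(M,g)$ of dimension $7$ or $8$.
\begin{enumerate}
\item All the fibers $Z_x$ are complex manifolds if and only if $J=J_\Phi$ for a Cayley form $\Phi$ on $\V$. This form is unique.
\item $(Z,\D_J)$ is a CR-manifold if and only if $J=J_\Phi$ and, locally, $\Phi$ is conformal to a torsion-free $\Spin(7)$-structure (for $m=8$), or $\varphi$ is conformal to a nearly parallel $\G$-structure (for $m=7$).
\end{enumerate}
Let $M$ be a torsion-free $\G$- or $\Spin(7)$-manifold which is not flat.
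\begin{enumerate}\setcounter{enumi}{2}
\item An involutive invariant distribution has horizontal rank $0$, $1$ or $m$. If it is a CR-structure, its horizontal rank is at most $1$.
\end{enumerate}
Let $\K$ be a knot space of codimension $c$ in a connected manifold $M$.
\begin{enumerate}\setcounter{enumi}{3}
\item If $c\neq2$, no structure of first order on $\K$ is formally integrable. If moreover $M=\R^m$, no translation-invariant local structure is formally integrable.
\item If $c=2$, the formally integrable pointwise structures on $\K$ are in bijection with the pairs formed by an orientation of $M$ and an elliptic complex conformal structure. All of them are of first order and formally K\"ahler.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hol}
The conformal class of a simply connected Riemannian $8$-manifold contains a metric with holonomy in $\Spin(7)$ if and only if one of its CR-twistor spaces is a CR-manifold. In dimension $7$ the same condition characterizes the conformal classes containing the metric of a torsion-free or nearly parallel $\G$-structure.
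\end{corollary}

\begin{remark}\label{rem:credit}
For $m=8$, the bundles $Q$ and $\nu$ are the twistor space and the distribution of \cite{FL}. The difference is that we use $\nu$ as a vector bundle over the CR-manifold $Q$, and not as a horizontal distribution.

Several ingredients are classical. The bundles $\nu^{0,1}$ on the quadrics $Q_x$ belong to those studied by Ottaviani \cite{Ott1,Ott2}. Behind part (2) lies the fact that a twistor spinor multiplied by a null vector is parallel along null geodesics, cf.\ \cite{PR}. Part (4) ends with the argument by which LeBrun excluded orthogonal complex structures on $S^6$ \cite{LeBrun87}. The real conformal structures in part (5) give the examples of Brylinski and LeBrun.

Part (4) contradicts the formal integrability asserted in \cite{V2} and, for the two exceptional VCPs, in \cite[Main Theorem]{FL21}. Remark \ref{rem:check} confirms the discrepancy by a direct computation.
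\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:ref} splits the integrability of $\D_J$ into a vertical and a horizontal condition. Section \ref{sec:corr} solves both, which proves parts (1) and (2). Part (3) is proved in Section \ref{sec:rank}, and parts (4) and (5) in Section \ref{sec:knots}. No computer algebra is used. Section \ref{sec:fin} states what is left open.

\subsection{Notation and conventions}\

$\bullet$ Inner products, forms, connections and derivatives are extended complex linearly. Orthogonality in a complexified space refers to the bilinear form.

$\bullet$ We identify $\Lambda^2$ with $\so$ by $(x\wedge y)u=\la x,u\ra y-\la y,u\ra x$, and write $e_{ij}=e_i\wedge e_j$.

$\bullet$ A Cayley form defines an operator $C$ on $\Lambda^2\V$ by $\la C(x\wedge y),z\wedge w\ra=\Phi(x,y,z,w)$. Its eigenspaces are $\Lambda^2_{21}=\spin(7)$, with eigenvalue $-1$, and $\Lambda^2_7$, with eigenvalue $3$. Both are irreducible $\Spin(7)$-modules \cite{Salamon}. The projection to $\Lambda^2_7$ is denoted by $\pi_7$.

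\section{A reformulation of the integrability of $(Z,\D_J)$}\label{sec:ref}

The tautological null line bundle $\ell$ on $Q$ satisfies $\ell^\perp=\ell\oplus\nu_\C$ inside $\pi^*\V_\C$. For a twistor field $J$ put
\[
W=\ell\oplus\nu^{0,1}\subset\pi^*\V_\C .
\]
This is a bundle of isotropic $4$-planes. We write $W_v$ for its fiber over the null line $\C v$. The condition $J_{\bar E}=-J_E$ says that $W_{\bar v}=\overline{W_v}$.

\begin{proposition}\label{prop:ref}
The fibers $Z_x$ are complex manifolds if and only if
\begin{itemize}
\item[(V)] $W$ restricts to a holomorphic subbundle of $Q_x\times(\V_x)_\C$ for every $x$.
\end{itemize}
The distribution $\D_J$ is involutive if and only if {\rm(V)} holds and
\begin{itemize}
\item[(H)] $W$ is preserved by $\pi^*\nabla$ in the direction of the horizontal lift of $\ell$.
\end{itemize}
\end{proposition}

\begin{proof}
We first recall why $D^{0,1}$ is involutive. A local orthonormal frame trivializes $Q$, with fiber a fixed quadric $Q_0$. The horizontal lift of $X$ is then $X-A(X)^\natural$, where $A$ is the connection matrix and $A^\natural$ is the vector field it induces on $Q_0$. For $A\in\so(m,\C)$, the $(1,0)$-part of $A^\natural$ is holomorphic and depends complex linearly on $A$. Let $v$ be a local holomorphic section of $\ell$ over $Q_0$. Modulo $T^{0,1}Q_0$, the lift of $v$ is $v-(A(v)^\natural)^{1,0}$. Its coefficients are holomorphic on $Q_0$, so it commutes with the antiholomorphic coordinate vector fields.

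The curvature of $\pi^*\nabla$ vanishes on $D^{0,1}\times D^{0,1}$, because $d\pi(D^{0,1})$ is a line. The subbundle $\ell$ is holomorphic along the fibers and parallel in horizontal directions. Hence derivatives along $D^{0,1}$ preserve $\ell$ and $\ell^\perp$. The induced derivative on $\ell^\perp/\ell\cong\nu_\C$ is $\nabla^\nu$. Therefore the curvature of $\nabla^\nu$ also vanishes on $D^{0,1}\times D^{0,1}$.

Let $\zeta,\zeta'$ be sections of $D^{0,1}$ and $\sigma,\sigma'$ sections of $\nu^{0,1}$. Their horizontal and vertical lifts to $Z$ span $\D_J$. By the vanishing of the curvature they satisfy
\[
[\zeta^{\rm h},\zeta'^{\rm h}]=[\zeta,\zeta']^{\rm h},\qquad
[\zeta^{\rm h},\sigma^{\rm v}]=(\nabla^\nu_\zeta\sigma)^{\rm v},\qquad
[\sigma^{\rm v},\sigma'^{\rm v}]=0 .
\]
So $\D_J$ is involutive if and only if derivatives along $D^{0,1}$ preserve $\nu^{0,1}$, or equivalently $W$. This is (V) together with (H). The same computation over $Q_x$, with the Newlander--Nirenberg theorem, gives the first assertion.
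\end{proof}

\section{Proof of Theorem \ref{thm:main}(1--2)}\label{sec:corr}

\subsection{The vertical condition}

\begin{lemma}\label{lem:W}
If $J=J_\Phi$, then $W_v=\{w\in\V_\C:\pi_7(v\wedge w)=0\}$. In particular {\rm(V)} holds, and $J_\Phi$ determines $\Phi$.
\end{lemma}

\begin{proof}
The group $\Spin(7)$ is transitive on orthonormal pairs in $\R^8$, with stabilizer $\mathrm{SU}(3)$. So we may take $v=e_0+ie_1$ in a frame where \eqref{eq:cayley} holds. (For $m=7$ this frame need not be adapted to the splitting of $\V$.) Then $J e_2=-e_3$, and so $e_2-ie_3\in\nu^{0,1}$. From \eqref{eq:cayley},
\begin{align*}
Ce_{02}&=-e_{13}+e_{46}-e_{57},& Ce_{13}&=-e_{02}-e_{46}+e_{57},\\
Ce_{12}&=e_{03}-e_{47}-e_{56},& Ce_{03}&=e_{12}-e_{47}-e_{56}.
\end{align*}
Hence $v\wedge(e_2-ie_3)=e_{02}+e_{13}+i(e_{12}-e_{03})$ has eigenvalue $-1$, whereas $v\wedge(e_2+ie_3)$ and $v\wedge\bar v=-2ie_{01}$ do not. The kernel of $w\mapsto\pi_7(v\wedge w)$ is an $\mathrm{SU}(3)$-submodule of $\C v\oplus\C\bar v\oplus\nu^{0,1}\oplus\nu^{1,0}$. It is therefore $\C v\oplus\nu^{0,1}$.

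Thus $W$ is the kernel of a holomorphic bundle map of constant rank, which gives (V). The elements $v\wedge w$ with $w\in W_v$ span $\spin(7)_\C$. For $m=8$ this follows from irreducibility. For $m=7$ their span is a $\G$-submodule of $\spin(7)_\C=(\g_2)_\C\oplus\C^7$. It contains nonzero elements of $(\g_2)_\C=\spin(7)_\C\cap\so(7)_\C$, since $\dim(W_v\cap\C^7)\geq3$. It is not contained in $\so(7)_\C$, since $\C^7$ has no isotropic $4$-plane. So in both cases $J_\Phi$ determines $\Lambda^2_{21}$, hence $C$ and $\Phi$.
\end{proof}

For the converse we use the following standard facts \cite[Chapter IV, \S\S9--10]{LM}. Let $\Delta^\pm$ be the real half-spin modules of a Euclidean $8$-space $\V$. The isotropic $4$-planes in $\V_\C$ form two families. They are identified with the quadrics of null lines in $\Delta^\pm_\C$ by $[\sigma]\mapsto\{w:w\cdot\sigma=0\}$. Under this identification the dual of the determinant of the tautological bundle is $\mathcal O(2)$. The stabilizer of a nonzero real half-spinor is the group $\Spin(7)$ of a Cayley form.

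\begin{proposition}\label{prop:V}
If a twistor field $J$ satisfies {\rm(V)}, then $J=J_\Phi$ for a Cayley form $\Phi$.
\end{proposition}

\begin{proof}
Fix $x$, write $T=T_xM$ and $\V=\V_x$, and work on the quadric $Q_x$, of dimension $5$ or $6$.

\emph{Step 1: the degree of $W$.} Let $h$ be the hyperplane class. Rationally $H^2$ and $H^4$ are spanned by $h$ and $h^2$, and $h^4\neq0$. Write the Chern classes of $\nu^{0,1}$ as $c_1=ph$, $c_2=rh^2$ and $c_3$. Up to sign, $c_3$ and $h$ are the Euler classes of $\nu$ and of the tautological real $2$-plane bundle. The sum of these bundles is trivial, so $hc_3=0$. The splitting $\V_\C=\ell\oplus\bar\ell\oplus\nu^{0,1}\oplus\nu^{1,0}$ gives
\[
(1+c_2)^2-(c_1+c_3)^2=(1-h^2)^{-1}.
\]
The terms of degree $4$ and $8$ give $2r-p^2=1$ and $r^2=1$. Hence $p=\pm1$, and $c_1(W)=(p-1)h$ is $0$ or $-2h$.

\emph{Step 2: $W$ comes from a spinor.} Orient $\V$ so that the planes $W_v$ correspond to lines in $\Delta^-_\C$. By (V) we obtain a holomorphic map $Q_x\to\mathbb P(\Delta^-_\C)$. It is not constant, because $v\in W_v$ and the null vectors span $T_\C$. So $c_1(W)=-2h$, and the map pulls $\mathcal O(1)$ back to $\mathcal O(1)$. It is therefore induced by a linear map $L\colon T_\C\to\Delta^-_\C$ which is nonzero on nonzero null vectors.

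Since $v\in W_v$, we have $v\cdot L(v)=0$ for all null $v$. The linear maps with this property form a proper $\Spin(T)$-submodule of $\Hom(T_\C,\Delta^-_\C)$. It contains the maps $v\mapsto v\cdot\eta$ with $\eta\in\Delta^+_\C$. The module $\Hom(T_\C,\Delta^-_\C)$ has just two irreducible components, of dimensions $8$ and $8(m-1)$. Hence $L(v)=v\cdot\eta$ for some $\eta$.

\emph{Step 3: the spinor is real.} From $W_{\bar v}=\overline{W_v}$ we get $v\cdot\bar\eta=f(v)\,v\cdot\eta$ for null $v$. The function $f$ is holomorphic on $Q_x$, hence constant. So $\bar\eta=f\eta$, and after rescaling $\eta$ is real.

Let $\Phi_x$ be the Cayley form of $\eta$. For $w\in W_v$ we have $w\cdot v\cdot\eta=0$ and $\la v,w\ra=0$. So $v\wedge w$ annihilates $\eta$, that is, $\pi_7(v\wedge w)=0$. By Lemma \ref{lem:W} and equality of dimensions, $J=J_{\Phi_x}$ over $Q_x$. The span of the elements $v\wedge w$ has constant rank, so it depends smoothly on $x$. Hence so does $\Phi_x$.
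\end{proof}

Proposition \ref{prop:ref}, Lemma \ref{lem:W} and Proposition \ref{prop:V} prove Theorem \ref{thm:main}(1).

\subsection{The horizontal condition}
From now on $J=J_\Phi$. Write $\nabla=\nabla^c+\xi$, where $\nabla^c\Phi=0$ and $\xi\in\Gamma(T^*M\otimes\Lambda^2_7)$ is the intrinsic torsion.

\begin{lemma}\label{lem:H}
Condition {\rm(H)} is equivalent to
\begin{equation}\label{eq:H}
[\xi_v,v\wedge w]=0\quad\text{for all null }v\in TM_\C\text{ and all }w\in W_v .
\end{equation}
\end{lemma}

\begin{proof}
Take a curve in $M$ with velocity $X$, a $\nabla$-parallel null vector $v$ along it, and a section $w$ of $W_v$. Apply $\nabla^c_X=\nabla_X-\xi_X$ to $\pi_7(v\wedge w)=0$. Since $[\Lambda^2_7,\Lambda^2_{21}]\subset\Lambda^2_7$, we get
\[
\pi_7(v\wedge\nabla_Xw)=[\xi_X,v\wedge w].
\]
Extend this complex linearly in $X$ and put $X=v$. By Lemma \ref{lem:W}, the left side vanishes exactly when $\nabla_vw\in W_v$.
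\end{proof}

\begin{proposition}\label{prop:H}
Equation \eqref{eq:H} holds at $x$ if and only if there is $y\in\V_x$ with $\xi_X=\pi_7(X\wedge y)$ for all $X\in T_xM$.
\end{proposition}

\begin{proof}
Let $\xi_X=\pi_7(X\wedge y)$. The element $v\wedge y$ sends $v$ to $-\la y,v\ra v$ and sends $W_v$ into $\C v$. As $v\wedge w\in\spin(7)_\C$, it follows that
\[
[\xi_v,v\wedge w]=\pi_7[v\wedge y,v\wedge w]=-\la y,v\ra\,\pi_7(v\wedge w)=0 .
\]
A nonzero real decomposable $2$-vector $\alpha$ has $\la C\alpha,\alpha\ra=0$, so it does not lie in $\Lambda^2_{21}$. Hence these solutions form a space of dimension $8$. We show that there are no others.

Let $m=8$. The module $T^*\otimes\Lambda^2_7$ is the sum of two irreducible modules, of dimensions $8$ and $48$ \cite{Fernandez}. The solutions of \eqref{eq:H} form a submodule. It is proper, since $\spin(7)$ acts faithfully on $\Lambda^2_7$. So it has dimension $8$.

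Let $m=7$. Since $\so(7)\cap\spin(7)=\g_2$, the projection $\pi_7$ maps $\g_2^\perp\subset\so(7)$ isomorphically onto $\Lambda^2_7$. Identify these $\G$-modules with $\R^7$. Then $\xi$ becomes an endomorphism $\mathsf T$ of $\R^7$, which is the intrinsic torsion of $\varphi$. For null $v\in\C^7$ choose $w\in W_v\cap\C^7$ not proportional to $v$. Then $v\wedge w\in(\g_2)_\C$, and \eqref{eq:H} reads
\[
\la v,\mathsf Tv\ra w-\la w,\mathsf Tv\ra v=0 .
\]
So $\la\mathsf Tv,v\ra=0$ on the null cone, and the symmetric part of $\mathsf T$ is scalar. Since $\la v,w\ra=0$, the equation $\la\mathsf Tv,w\ra=0$ then says that the skew part of $\mathsf T$ is orthogonal to $v\wedge w$. These elements span $(\g_2)_\C$ by simplicity. Thus $\mathsf T\in\R\,\mathrm{Id}\oplus\g_2^\perp$, a space of dimension $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and Corollary \ref{cor:hol}]
It remains to interpret Proposition \ref{prop:H}.

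For $m=8$ it says that the $48$-dimensional torsion component vanishes. Equivalently $d\Phi=\theta\wedge\Phi$ for a $1$-form $\theta$ \cite{Fernandez}. Wedging with $\Phi$ is injective on $2$-forms, so $d\theta=0$. Where $\theta=df$, the form $e^{-f}\Phi$ is closed, hence torsion-free \cite{Fernandez}. The converse is clear.

For $m=7$ it says that the torsion forms $\tau_2$ and $\tau_3$ of \cite{Bryant} vanish, that is,
\[
d\varphi=\tau_0*\varphi+3\tau_1\wedge\varphi,\qquad d*\varphi=4\tau_1\wedge*\varphi .
\]
This condition is conformally invariant, and nearly parallel structures satisfy it. For the converse we follow the known argument, cf.\ \cite{CI}. Differentiating the second equation gives $d\tau_1\wedge*\varphi=0$, so $d\tau_1\in\g_2$. Differentiating the first gives
\[
(d\tau_0+\tau_0\tau_1)\wedge*\varphi+3\,d\tau_1\wedge\varphi=0 .
\]
The two terms lie in inequivalent $\G$-modules, so $d\tau_1=0$ and $d\tau_0=-\tau_0\tau_1$. Where $\tau_1=df$, the structure $e^{-3f}\varphi$ has $\tau_1=0$ and therefore constant $\tau_0$.

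On a simply connected manifold $f$ exists globally, which gives the corollary.
\end{proof}

\section{Invariant distributions of higher rank}\label{sec:rank}

Let $\g\subset\so(m)$ be $\g_2$ or $\spin(7)$. Let $K$ be the space of $\g$-valued $2$-forms on $\R^m$ satisfying the first Bianchi identity. We use the fact that $K_\C$ is an irreducible $G$-module, of dimension $77$ or $168$ \cite{Alek,Salamon}.

\begin{lemma}\label{lem:curv}
Suppose that $M$ is not flat and that the distribution of Definition \ref{def:inv} is involutive. Then for every $f\in F$,
\begin{equation}\label{eq:RU}
R(u,u')U_f\subset U_f\quad\text{for all }R\in K_\C\text{ and }u,u'\in U_f .
\end{equation}
\end{lemma}

\begin{proof}
The preimage of the distribution in $T(P\times F)_\C$ is involutive. It is spanned by the tangents to the $G$-orbits and by the fields $a+B(u)$. Here $(a,u)$ is a local section of $\D_0$ over $F$, and $B$ denotes the standard horizontal fields on $P$. Since the connection is torsion-free, $[B(u),B(u')]$ is the fundamental field of $-R_p(u,u')$ for constant $u,u'$, where $R_p\in K$ is the curvature in the frame $p$. Modulo orbit directions, the fundamental field of $A\in\g_\C$ on $P$ equals the field $A_F$ which $A$ generates on $F$. Involutivity therefore says that
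\begin{equation}\label{eq:br}
\bigl([a,a']-R_p(u,u')_F,\ a(u')-a'(u)\bigr)\in\D_0
\end{equation}
for all $p\in P$ and all sections $(a,u)$, $(a',u')$ of $\D_0$.

Choose $p$ with $R_p\neq0$. The differences $R_{p\gamma}-R_p$, $\gamma\in G$, span a nonzero submodule of $K_\C$, hence all of $K_\C$. Subtract \eqref{eq:br} for $p$ from \eqref{eq:br} for $p\gamma$. We find that $(A_F(f),0)\in\D_0$ whenever $A=R(u,u')$ with $R\in K_\C$ and $u,u'\in U_f$.

Extend $A_F(f)$ to a section $(a,0)$ of $\D_0$. This is possible because $U$ has constant rank. By \eqref{eq:br}, we have $a(u'')\in U$ for every section $u''$ of $U$. On the other hand, equivariance of $U$ gives $A_F(u'')\equiv Au''$ modulo $U$. Hence $AU_f\subset U_f$.
\end{proof}

\begin{lemma}\label{lem:borel}
A subspace of $\C^m$ of dimension $d\geq2$ satisfying \eqref{eq:RU} is all of $\C^m$.
\end{lemma}

\begin{proof}
The $d$-dimensional subspaces satisfying \eqref{eq:RU} form a closed $G_\C$-invariant subset of the Grassmannian. By Borel's fixed point theorem, we may assume that our subspace $U$ is stable under a Borel subalgebra $\mathfrak b$.

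Then $U$ contains a highest weight vector $v_1$, of weight $\lambda$. As $d\geq2$, it also contains a weight vector $v_2$ spanning a $\mathfrak b$-stable line of $U/\C v_1$. The weight of $v_2$ is $\lambda-\alpha$ for a simple root $\alpha$ not orthogonal to $\lambda$. In both cases $\lambda$ is a fundamental weight, so $\alpha$ is unique:
\[
\g_2:\ \ \lambda=2\alpha_1+\alpha_2,\ \ \alpha=\alpha_1;\qquad
\spin(7):\ \ \lambda=\tfrac12(\varepsilon_1+\varepsilon_2+\varepsilon_3),\ \ \alpha=\varepsilon_3 .
\]
In both cases $2\lambda-\alpha$ is the highest root $\vartheta$. Now $\Lambda^2\C^m=\g_\C\oplus\C^7$, and $\vartheta$ is not a weight of $\C^7$. So $v_1\wedge v_2$ spans the root space of $\vartheta$.

A root vector $e$ for $-\vartheta$ is conjugate to a multiple of $v_1\wedge v_2$, so it is decomposable and $e\wedge e=0$. Hence $R(u,u')=\la e,u\wedge u'\ra\,e$ satisfies the Bianchi identity. Since $\la e,v_1\wedge v_2\ra\neq0$, condition \eqref{eq:RU} gives $eU\subset U$. The only parabolic subalgebra containing $\mathfrak b$ and $e$ is $\g_\C$, because every simple root occurs in $\vartheta$. Thus $U$ is $\g_\C$-invariant, and $U=\C^m$.
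\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The first assertion follows from Lemmas \ref{lem:curv} and \ref{lem:borel}. Suppose that $d=m$ and that the distribution is a CR-structure. By the proof of Lemma \ref{lem:curv}, $(A_F(f),0)\in\D_0$ for all values $A$ of elements of $K_\C$, and these span $\g_\C$. Taking $A$ real, the CR condition $\D_0\cap\overline{\D_0}=0$ forces $A_F=0$. So $G$ acts trivially on $F$.

Each fiber of $\D_0$ is then a $G$-submodule of $T_fF_\C\oplus\C^m$ projecting onto $\C^m$. Since $G$ acts trivially on the first summand, it contains $\C^m$. In particular it contains real vectors, a contradiction.
\end{proof}

\section{Complex structures on knot spaces}\label{sec:knots}

\subsection{The Nijenhuis tensor}
Diffeomorphisms isotopic to the identity act transitively on the finite jets of oriented $k$-dimensional submanifolds of $M$. So every such jet is the jet of a knot in $\K$.

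A tubular neighborhood of a knot gives a chart of $\K$ consisting of graphs. Let $\delta_XI$ be the derivative of $I$ in the direction $X$ in this chart. The Nijenhuis tensor is
\begin{equation}\label{eq:N}
\mathcal N(X,Y)=(\delta_{IX}I)Y-(\delta_{IY}I)X-I(\delta_XI)Y+I(\delta_YI)X .
\end{equation}
For local $I$ this expression is local, and it can be computed in any graph coordinates $(s,u)$. If $I$ is pointwise, write $N^{0,1}\subset N_\C$ for its $(-i)$-eigenbundle. Since $\delta_XI$ anticommutes with $I$, sections $X,Y$ of $N^{0,1}$ satisfy
\begin{equation}\label{eq:N01}
\mathcal N(X,Y)=-2i\bigl((\delta_XI)Y-(\delta_YI)X\bigr).
\end{equation}
The structure is formally integrable exactly when \eqref{eq:N01} vanishes.

\begin{lemma}\label{lem:star}
A formally integrable pointwise structure satisfies
\begin{equation}\label{eq:star}
(\delta_XI)(s_0)\,N^{0,1}_{s_0}=0\quad\text{whenever }X\in\Gamma(N^{0,1})\text{ and }X(s_0)=0 .
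\end{equation}
If $c=2$, then \eqref{eq:star} implies formal integrability.
\end{lemma}

\begin{proof}
If $X(s_0)=0$, the second term of \eqref{eq:N01} vanishes at $s_0$, which gives \eqref{eq:star}. Conversely, \eqref{eq:star} makes \eqref{eq:N01} tensorial along the knot. For $c=2$ it is then a skew bilinear map on a line bundle, so it vanishes.
\end{proof}

Let $I$ be of first order, so that $c=2n$. Fix $x\in M$, and let $\Gr^+_k$ be the Grassmannian of oriented $k$-planes $E\subset T_xM$. Its tangent space at $E$ is $\Hom(E,N_E)$, where $N_E=T_xM/E$. Thus $I$ induces an almost complex structure on $\Gr^+_k$. Let $L_E\subset T_xM_\C$ be the preimage of $N_E^{0,1}$.

\begin{lemma}\label{lem:L}
The map $L\colon\Gr_k^+\to\Gr_{k+n}(T_xM_\C)$ is an immersion. Condition \eqref{eq:star} holds if and only if $L$ is holomorphic for every $x$.
\end{lemma}

\begin{proof}
In graph coordinates, $L_E=E_\C\oplus N^{0,1}$. A variation $X$ with $X(s_0)=0$ moves $E$ in the direction $p=dX(s_0)\in\Hom(E,N_E)_\C$. The derivative $dL(p)\colon L_E\to T_xM_\C/L_E\cong N^{1,0}$ equals $p$ modulo $N^{0,1}$ on $E_\C$. On $N^{0,1}$ it equals $\frac i2\,\delta_XI$.

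The first formula shows that $dL$ is injective on real $p$. The map $L$ is holomorphic if and only if $dL(p)=0$ for all $p\in\Hom(E,N^{0,1})$. These $p$ are exactly the derivatives of the sections of $N^{0,1}$ vanishing at $s_0$. By the two formulas, this condition is \eqref{eq:star}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(4)}
Let $I$ be of first order and formally integrable. Fix an oriented $(k-1)$-plane $E_0\subset T_xM$. The oriented $k$-planes containing $E_0$ form a sphere $S^{c}\subset\Gr_k^+$. Its tangent space $\Hom(E/E_0,N_E)$ is a complex subspace of $\Hom(E,N_E)$. By Lemmas \ref{lem:star} and \ref{lem:L}, $L$ is a holomorphic immersion of this almost complex sphere into a K\"ahler manifold. The K\"ahler form pulls back to a symplectic form on $S^c$. Hence $c=2$.

Now let $I$ be a translation-invariant, formally integrable local structure on knots in $\R^m$. In affine graph coordinates, its coefficients depend only on the derivatives $\partial^\beta u$ with $|\beta|\geq1$. Its pull-back by the dilation $x\mapsto x/\varepsilon$ is
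\[
I^\varepsilon_uX=\sum_\alpha\varepsilon^{|\alpha|}\,I_\alpha\bigl((\varepsilon^{|\beta|-1}\partial^\beta u)_\beta\bigr)\,\partial^\alpha X .
\]
As $\varepsilon\to0$, the coefficients converge with all derivatives on compact sets. The limit is $I^0_uX=I_0(\partial u,0,\dots,0)X$. It is a limit of globally defined operators, so it does not depend on the coordinates. The identity $(I^\varepsilon)^2=-1$ and the vanishing of \eqref{eq:N} pass to the limit. So $I^0$ is a formally integrable structure of first order, and again $c=2$. \qed

\begin{remark}\label{rem:check}
For curves in $\R^7$, let $I$ be the cross product with the unit tangent vector. Along a straight segment of a knot, $(\delta_XI)Y$ is the normal component of $X'\times Y$. Hence \eqref{eq:N01} becomes
\[
\mathcal N(X,Y)=-2i\,(X\times Y)' .
\]
This is not zero, because the cross product of two independent vectors of $N^{0,1}$ is a nonzero vector of $N^{1,0}$. In $\R^3$ the bundle $N^{0,1}$ has rank one and the term is absent.
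\end{remark}

\subsection{Proof of Theorem \ref{thm:main}(5)}
Throughout this subsection $c=2$, so $m\geq3$.

\begin{lemma}\label{lem:order}
A formally integrable pointwise structure is of first order.
\end{lemma}

\begin{proof}
In graph coordinates, $N^{0,1}$ is spanned by $(1,\mu)$, where $\mu$ is a non-real function of the $l$-jet of $u=(u^1,u^2)$. Suppose $l\geq2$. Let $a_\alpha$ and $b_\alpha$ be the partial derivatives of $\mu$ with respect to the jet variables $\partial^\alpha u^1$ and $\partial^\alpha u^2$. By \eqref{eq:star}, the operator
\[
f\longmapsto\delta_{(f,\mu f)}\mu=\sum_{|\alpha|\leq l}\bigl(a_\alpha\partial^\alpha f+b_\alpha\partial^\alpha(\mu f)\bigr)
\]
has order zero along every graph. Its terms of order $l$ give $a_\alpha+\mu b_\alpha=0$ for $|\alpha|=l$.

Put $b(\zeta)=\sum_{|\alpha|=l}b_\alpha\zeta^\alpha$, and let $D_i$ be the total derivative with respect to $s_i$. The terms of order $l-1\geq1$ show that
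\[
\sum_i(D_i\mu)\,\frac{\partial b}{\partial\zeta_i}(\zeta)=-\sum_{|\alpha|=l-1}(a_\alpha+\mu b_\alpha)\zeta^\alpha .
\]
The right side depends only on the $l$-jet of $u$. Add $(\zeta\cdot(s-s_0))^{l+1}/(l+1)!$ to $u^2$, for a real $\zeta$. This keeps the $l$-jet at $s_0$ and changes $D_i\mu$ there by $\zeta_ib(\zeta)$. By Euler's identity we obtain $l\,b(\zeta)^2=0$.

Hence $b_\alpha=a_\alpha=0$ for $|\alpha|=l$, and $\mu$ depends only on the $(l-1)$-jet. The lemma follows by induction.
\end{proof}

Let $I$ be formally integrable and of first order. It orients each $N_E$, and together with the orientation of $E$ this orients $T_xM$. Since $\Gr_k^+$ is connected, the result does not depend on $E$. So $I$ orients $M$.

The hyperplane $L_E$ is the kernel of a complex covector $\omega_E$, whose real and imaginary parts span the annihilator $\Pi_E$ of $E$. Let $\Omega\subset\mathbb P(T_x^*M_\C)$ be the complement of the real points. There is a submersion $\Omega\to\Gr_k^+$ whose fibers over $E$ and $\bar E$ are the two open halves of the projective line $\mathbb P((\Pi_E)_\C)$. The map $E\mapsto[\omega_E]$ is a section of this submersion, and it is holomorphic by Lemma \ref{lem:L}.

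Its image is therefore a compact complex hypersurface without real points, algebraic by Chow's theorem. Being a section, it meets the line $\mathbb P((\Pi_E)_\C)$ transversally in exactly two points. So it is a quadric $\{q_x=0\}$. The quadric depends smoothly on $x$, because $q_x$ is, up to scale, the unique solution of finitely many of the linear equations $q(\omega_E)=0$. We have obtained an elliptic complex conformal structure.

Conversely, fix such a structure $q$ and an orientation of $M$. On each line $\mathbb P((\Pi_E)_\C)$ the form $q$ has two non-real roots, counted with multiplicity. The number of roots in the half lying over $E$ is constant on the connected space $\Gr_k^+$. Passing to $\bar E$ exchanges the halves, so this number is one. The resulting simple root $[\omega_E]$ depends smoothly on $(x,E)$, and $L_E=\ker\omega_E$ defines a structure $I$ of first order.

To see that $I$ is formally integrable, differentiate $\omega_E|_E=0$ and $q(\omega_E)=0$ in a direction $p\in\Hom(E,N^{0,1})$. The first equation gives $\dot\omega|_E=-\omega_E\circ p=0$, so $\dot\omega\in(\Pi_E)_\C$. The second says that $\dot\omega$ is tangent to the quadric. Since the root is simple, $\dot\omega\in\C\,\omega_E$. Thus $L$ is holomorphic, and Lemmas \ref{lem:L} and \ref{lem:star} apply. The two constructions are inverse to each other.

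Finally, a volume form $\mathrm{vol}$ on $M$ transgresses to the closed $2$-form $\int_\Sigma\iota_Y\iota_X\mathrm{vol}$ on $\K$ \cite{Brylinski,LL}. A complex structure on a real plane preserves every area form, and is tamed by the positively oriented ones. Hence, for the appropriate sign of $\mathrm{vol}$, this form is the K\"ahler form of a weak Hermitian metric for $I$. \qed

\section{Conclusions and final remarks}\label{sec:fin}

(1) By parts (1) and (2) of Theorem \ref{thm:main}, both the exceptional cross product and the equation on its torsion arise from one condition, the integrability of a CR-structure. As in LeBrun's construction, only the conformal class matters. When the condition holds, $\nu^{1,0}\cong\ell^\perp/W$ is a CR-holomorphic vector bundle on $Q$. Its projectivization is a CR-twistor space with compact fibers.

(2) The correspondence starts from a Riemannian manifold. It does not produce metrics of exceptional holonomy from unconstrained holomorphic data, as the nonlinear graviton does in dimension four. Part (3) shows that invariant distributions of larger horizontal rank cannot do so either. For torsion-free structures, part (3) also gives a proof by representation theory of the flatness result of \cite{FL}, where computer algebra was used.

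(3) In part (5), the structures of Brylinski and LeBrun are those which change sign when the orientation of the knot is reversed. Indeed, this says that the quadric is invariant under conjugation, so that $q$ is real up to scale and definite. The forms $q=g^{-1}+ib$, with $b$ a real symmetric tensor not proportional to $g^{-1}$, give further formally K\"ahler structures with the same symplectic form. We do not know whether these are weakly integrable in the sense of \cite{Lempert}.

(4) A pointwise structure of any jet order makes $S^c$ almost complex, so it exists only for $c=2$ or $c=6$ \cite{BS}. Among pointwise structures, our classification thus leaves one case open: $c=6$, jet order at least two, and no translation invariance. Structures given by differential operators of positive order are treated here only for $c\neq2$ and under translation invariance. That hypothesis is satisfied, on flat space, by every construction which is natural in a $\G$- or $\Spin(7)$-structure.

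\end{document}
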